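\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\mm{\mathfrak m}
\def\pp{\mathfrak p}
\def\qq{\mathfrak q}
\def\aa{\mathfrak a}
\def\bb{\mathfrak b}
\def\cc{\mathfrak c}
\def\dd{\mathfrak d}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cyc}{cyc}
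\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\chr}{char}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Lefschetz duality and its converse]{Lefschetz duality for arbitrary quasi-Gorenstein links, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varbaro and Yu related the local cohomology of two rings linked via a quasi-Gorenstein ring by a long exact sequence, assuming that one of them is generalized Cohen-Macaulay. We remove this assumption and prove a converse: in a polynomial ring over an infinite field, in codimension and dimension at least three, the invariants produced by the duality classify the even quasi-Gorenstein liaison classes of all unmixed ideals. For liaison among generalized Cohen-Macaulay rings the only invariant is an Euler characteristic, with values in $\Z$, $\Z/2\Z$ or $0$ according to the dimension modulo $4$ and the characteristic.
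\end{abstract}

\maketitle

\section{Introduction}

Liaison theory, as founded by Peskine and Szpiro \cite{PS}, has two complementary parts. One is a duality, telling what linked varieties have in common; Schenzel \cite{Sch} established it for links via any Gorenstein ideal. The other is a converse, telling that they have nothing else in common; its model is Rao's classification in codimension two \cite{Rao1,Rao2}. Varbaro and Yu \cite{VY} started the theory for links via a \emph{quasi-Gorenstein} ideal $\cc$. Their main result \cite[Theorem 2.12]{VY} is an algebraic Lefschetz duality: if $\aa$ and $\bb$ are linked via $\cc$ and $R/\aa$ is generalized Cohen-Macaulay, a long exact sequence connects the local cohomology of $R/\bb$ and $R/\cc$ with the dual of that of $R/\aa$. Since $R/\cc$ contributes to this sequence, the deficiency modules are no longer invariants, and one wants to know what is. In this paper we prove the following, where $g$ is the height of the ideals and $d$ the Krull dimension of the quotient rings.
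\begin{enumerate}
\item Lefschetz duality holds for every quasi-Gorenstein link, in the form of an exact triangle (Theorem \ref{main}). The ambient ring is as general as in \cite{VY}.
\item Let $R$ be a polynomial ring over an infinite field $k$, and $g,d\geq 3$. Two unmixed ideals are evenly linked via quasi-Gorenstein ideals if and only if their last deficiency modules are isomorphic outside a set of dimension $d-3$ and, when $\chr k\neq 2$, a certain $(d-3)$-cycle is even (Theorem \ref{classification}).
\item In the same setting, two generalized Cohen-Macaulay unmixed quotients are linked through generalized Cohen-Macaulay rings if and only if they have the same $\sum_{i<d}(-1)^i\ell(H^i_\mm(-))$. This number must be read in $\Z$ if $d$ is even, in $\Z/2\Z$ if $d\equiv 3 \pmod 4$ and $\chr k\neq 2$, and in the zero group otherwise (Theorem \ref{gCM}).
\end{enumerate}
The range $g,d\geq 3$ is exactly the one where quasi-Gorenstein and Gorenstein ideals differ. As a consequence, every smooth projective variety of dimension and codimension at least three is in the quasi-Gorenstein liaison class of a complete intersection. In general this requires links to which the theorem of \cite{VY} does not apply (Remark \ref{examples}).

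Section \ref{s:duality} contains the duality and a parity theorem for quasi-Gorenstein rings. For Gorenstein links the triangle reduces to an isomorphism due to Schenzel \cite{Sch}; the deficiency modules of Gorenstein-linked surfaces and threefolds that are not locally Cohen-Macaulay were studied by Chardin \cite{Ch}. The parity comes from the cup product, as in Walter's work on Pfaffian subschemes \cite{Wa}, and the resulting invariant is an analogue of the Kervaire semicharacteristic of a manifold.

In Section \ref{s:modules} we convert exact sequences of modules into links. This builds on the method of Casanellas, Drozd and Hartshorne \cite{CDH}, who produce Gorenstein links in codimension two by removing rank two submodules. Somasundaram \cite{So} recently applied that method to Cohen-Macaulay ideals of dimension at most two and to Cohen-Macaulay monomial ideals. In Section \ref{s:complexes} we pass from modules to complexes, using ideas of Claborn and Fossum \cite{CF} and of Auslander and Buchweitz \cite{AB}. Corollary \ref{realization} shows that, up to twists, all the triples of complexes allowed by the duality occur.

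In Section \ref{s:rings} we construct the quasi-Gorenstein rings we need, from twisted anticanonical divisors as in \cite{KMMNP} and from the Lagrangian degeneracy loci of Eisenbud, Popescu and Walter \cite{EPW}. The two classification theorems are proved in Section \ref{s:classification}.

\section{Lefschetz duality for arbitrary links}\label{s:duality}

\noindent{\bf Notation.} As in \cite{VY}, $R$ is an $\mathbb N$-graded Gorenstein ring of dimension $n$, with a unique homogeneous maximal ideal $\mm$ and with $R_0$ complete. We write $\omega_R$ for its graded canonical module and $(-)^\vee$ for the graded Matlis dual. Ideals are homogeneous. Modules are graded and, apart from local cohomology modules and Matlis duals, finitely generated; $D(R)$ is their bounded derived category. A module of negative dimension is zero.

Fix $g$ with $d=n-g\geq 2$, and let $\cM$ be the class of modules all of whose associated primes have height $g$. For $X\in D(R)$ put
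\[X^\dagger=\RHom_R(X,\omega_R)[g],\qquad X^*=X^\dagger[1].\]
Then $X^{\dagger\dagger}\cong X$, and local duality reads $H^i(X^\dagger)^\vee\cong H^{d-i}_\mm(X)$. If $\dim M\leq d$, set $\omega_M=H^0(M^\dagger)$ and let $J_M=\tau_{\geq 1}M^\dagger$ be Schenzel's \emph{truncated dualizing complex}. For $i\geq1$ we have $H^i(J_M)=K^{d-i}(M)$, where $K^j(M)=H^j_\mm(M)^\vee$ is the $j$-th \emph{deficiency module}. There are mutually dual exact triangles
\begin{equation}\label{basic}
\omega_M\to M^\dagger\to J_M,\qquad J_M^\dagger\to M\to \omega_M^\dagger
\end{equation}
(we omit the third arrow of a triangle). The last map induces on $H^0$ the biduality map $M\to\omega_{\omega_M}$, which is injective exactly when $M\in\cM$.

For $s=1,2$, let $\cD_s$ be the class of complexes $X$ with
\[H^i(X)=0\ \text{ for } i\leq 0,\qquad \dim H^i(X)\leq d-i-s\ \text{ for } i\geq1.\]

\begin{lemma}\label{Ds}
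\begin{enumerate}
\item If $H^i(X)=0$ for $i\leq 0$, then $X\in\cD_s$ if and only if $H^j(X^\dagger)=0$ for $j<s$. In particular $\dagger$ preserves $\cD_1$ and $*$ preserves $\cD_2$.
\item If $\dim M\leq d$, then $M\in\cM$ if and only if $J_M\in\cD_1$. The biduality map is bijective if and only if $J_M\in\cD_2$, and in this case $J_{\omega_M}\cong J_M^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $H^j(X^\dagger)$ is filtered by subquotients of the modules $\Ext^{g+i+j}_R(H^i(X),\omega_R)$, which vanish if $X\in\cD_s$ and $j<s$. Conversely, $H^i(X)$ is filtered by subquotients of the modules $\Ext^{g+i+j}_R(H^j(X^\dagger),\omega_R)$, which have dimension at most $d-i-j$. This proves (1). By \eqref{basic}, $J_M^\dagger$ has no negative cohomology, and $H^0(J_M^\dagger)$ and $H^1(J_M^\dagger)$ are the kernel and the cokernel of the biduality map. So (2) follows from (1) and \eqref{basic}.
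\end{proof}

\begin{definition}[\cite{VY}]
A $d$-dimensional ring $C=R/\cc$, or the ideal $\cc$, is \emph{quasi-Gorenstein} if $\omega_C\cong C(c)$ for some $c\in\Z$. Two unmixed ideals $\aa,\bb$ of height $g$ are \emph{linked via} such a $\cc$ if $\cc:\aa=\bb$ and $\cc:\bb=\aa$.
\end{definition}

We always write $A=R/\aa$, $B=R/\bb$, $C=R/\cc$. For $C$ quasi-Gorenstein, Lemma \ref{Ds} gives
\begin{equation}\label{poincare}
J_C\in\cD_2,\qquad J_C\cong J_C^*(c).
\end{equation}

\begin{remark}\label{linkfacts}
An unmixed ring has a faithful canonical module, so it is quasi-Gorenstein as soon as this module is cyclic. If $\cc$ is quasi-Gorenstein and $\aa\supsetneq\cc$ is unmixed of height $g$, then $\aa$ and $\cc:\aa$ are linked via $\cc$. Indeed, the equality $\cc:(\cc:\aa)=\aa$ can be tested at the minimal primes of $\cc$, where $C$ is Gorenstein.
\end{remark}

Recall that $A$ is \emph{generalized Cohen-Macaulay} if $H^i_\mm(A)$ has finite length for $i<d$, that is, if $J_A$ has cohomology of finite length.

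\begin{theorem}\label{main}
Let $\aa$ and $\bb$ be linked via a quasi-Gorenstein ideal $\cc$. There is an exact triangle
\[J_A^\dagger(c)\to J_B\to J_C,\]
and there are exact sequences
\[0\to H^{d-1}_\mm(J_A)\to H^d_\mm(\omega_A)\to A^\vee\to 0,\]
\begin{multline*}
0\to H^1_\mm(B)(c)\to H^1_\mm(J_A)\to H^2_\mm(C)(c)\to H^2_\mm(B)(c)\to H^2_\mm(J_A)\to\cdots\\
\cdots\to H^{d-1}_\mm(C)(c)\to H^{d-1}_\mm(B)(c)\to H^{d-1}_\mm(J_A)\to 0.
\end{multline*}
The natural maps $H^i_\mm(J_A)\to H^{d-i}_\mm(A)^\vee$, $0<i<d$, are all bijective if and only if $A$ is generalized Cohen-Macaulay.
\end{theorem}
\begin{proof}
For $C$-modules $N$ we identify $\omega_N$ with $\Hom_C(N,C)(c)$. With $L=\bb/\cc$, this gives $\omega_A=L(c)$ and $\omega_B=(\aa/\cc)(c)$. By the nine lemma for triangulated categories, the left square below extends to a morphism of exact triangles whose cones form an exact triangle:
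\[\begin{CD}
\omega_B@>>>\omega_C@>>>A(c)\\
@VVV @VVV @VV{u}V\\
B^\dagger@>>>C^\dagger@>>>L^\dagger.
\end{CD}\]
Since $L^\dagger=\omega_A^\dagger(c)$ has no negative cohomology, $u$ is determined by $H^0(u)$. By the right square, $H^0(u)$ sends $1$ to the inclusion $L\subseteq C$. So does the biduality map of $A$, because this inclusion is the evaluation at $1$ on $L=\Hom_C(A,C)$. By \eqref{basic} the cone of $u$ is thus $J_A^\dagger(c)[1]$, and we obtain the triangle.

The long sequence is the Matlis dual of its cohomology sequence, twisted by $c$. The zeros at the ends come from $H^{d-1}(J_C)=0=H^0(J_C)$. The short sequence is part of the local cohomology sequence of $\omega_A\to A^\dagger\to J_A$, since $H^{d-1}_\mm(A^\dagger)=0$, $H^d_\mm(A^\dagger)=A^\vee$ and $H^d_\mm(J_A)=H^0(J_A^\dagger)^\vee=0$.

If $A$ is generalized Cohen-Macaulay, the spectral sequence $H^p_\mm(H^q(J_A))\Rightarrow H^{p+q}_\mm(J_A)$ gives $H^i_\mm(J_A)=H^i(J_A)$. Conversely, these equalities force the finitely generated modules $H^i(J_A)$ to be $\mm$-torsion.
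\end{proof}

When $A$ is generalized Cohen-Macaulay, the two sequences are those of \cite[Theorem 2.12]{VY}. The contribution of $C$ is subject to one more restriction besides \eqref{poincare}.

\begin{proposition}\label{parity}
Assume that $2$ is invertible in $R$. Let $C$ be quasi-Gorenstein and let $\pp\supseteq\cc$ be a prime such that $C_\pp$ has dimension $2m+1$, with $m$ odd, and is Cohen-Macaulay on its punctured spectrum $U$. Then $H^{m+1}_\pp(C_\pp)$ has even length.
\end{proposition}
\begin{proof}
Let $D$ be the dualizing complex $(C^\dagger)_\pp$ of $C_\pp$. Its only nonzero local cohomology module is $E=H^{2m+1}_\pp(D)$, the injective hull of the residue field. The map $C_\pp\cong H^0(D)\to D$ is an isomorphism on $U$. Let $\delta$ denote the connecting maps from cohomology on $U$ to local cohomology. On the finite length module $V=H^m(U,\cO_U)\cong H^{m+1}_\pp(C_\pp)$ consider the $C_\pp$-bilinear form
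\[V\times V\to E,\qquad(\alpha,\beta)\mapsto\delta(\alpha\cup\beta).\]
It is skew-symmetric because $m$ is odd, hence alternating.

Since $H^{m+1}_\pp(D)=0$, every $\alpha\in V$ is the restriction to $U$ of a morphism $\tilde\alpha\colon C_\pp\to D[m]$. By naturality, $H^{m+1}_\pp(\tilde\alpha)$ sends $\delta\beta$ to $\pm\delta(\alpha\cup\beta)$. By local duality, $H^{m+1}_\pp(\tilde\alpha)=0$ only if $\tilde\alpha=0$. So $V\to\Hom(V,E)$ is injective, and bijective by length. If $V\neq0$, a simple submodule $L$ is isotropic, and $L^\perp/L$ has length $\ell(V)-2$ and carries a perfect alternating form. We conclude by induction on the length.
\end{proof}

\section{From modules to links}\label{s:modules}

\noindent{\bf Notation.} From now on $R=k[x_1,\ldots,x_n]$ is standard graded, $k$ is an infinite field, and $g,d\geq3$. A \emph{complete intersection} is a quotient of $R$ by a homogeneous regular sequence. Its ideals are identified with their preimages in $R$.

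We treat two cases together. In the \emph{general case}, $\cG$ is the class of all $d$-dimensional quasi-Gorenstein quotients of $R$. In the \emph{restricted case}, $\cG$ consists of the generalized Cohen-Macaulay ones. We write $\aa\sim\aa'$ if $\aa$ and $\aa'$ are joined by an even number of links via members of $\cG$.

\begin{remark}\label{standard}
We shall use three standard facts.
\begin{itemize}
\item[(i)] A proper ideal $\dd$ of height at least $h+2$ contains a regular sequence of length $h$ defining a normal domain. Indeed, by Bertini's theorem, $h$ general forms of large degree in $\dd$ define a complete intersection that is smooth outside $V(\dd)$.
\item[(ii)] The complexes in $D(R)$ with cohomology supported in $V(\dd)$ form the direct limit of the categories $D(R/\dd^s)$. That is, objects, morphisms and equalities of morphisms are defined over $R/\dd^s$ for $s\gg0$. This is a consequence of the Artin-Rees lemma, see \cite[1.15]{Ke}.
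\item[(iii)] If $X'\to X\to X''$ is an exact triangle of complexes without negative cohomology and $H^0(X)\to H^0(X'')$ is onto, then $\tau_{\geq1}$ takes it to an exact triangle. This follows from the nine lemma.
\end{itemize}
\end{remark}

Let $T$ be a normal complete intersection of dimension at least $3$. Call a $T$-module $N$ of rank $r\geq1$ \emph{admissible} if it is torsion-free, the reflexive hull of $\bigwedge^rN$ is free, and $\depth N_\pp\geq2$ for all primes $\pp\subset T$ of height at least $3$. Extensions of admissible modules are admissible. A \emph{Bourbaki ideal} of an admissible module $N$ is a proper ideal $I\subset T$ of height at least $2$ fitting in an exact sequence
\[0\to F\to N\to I(a)\to0\]
with $F$ free. By the depth lemma, $I$ is unmixed of height $2$. The next lemma is a version of Rao's theorem \cite{Rao2}; we include the argument in the form we need.

\begin{lemma}\label{rao}
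An admissible module $N$ of rank $r\geq2$ has a Bourbaki ideal, and any two of its Bourbaki ideals are evenly linked via complete intersections.
\end{lemma}
\begin{proof}
Call a sequence of homogeneous elements of $N$ \emph{basic} if it is linearly independent in $N\otimes\kappa(\pp)$ for all primes $\pp$ of height at most $1$. Recall that $j$ general sections of a globally generated vector bundle of rank $j+1$ are dependent only in codimension at least $2$. So a basic sequence of length less than $r-1$ remains basic when it is completed to length $r-1$ by general elements of $N_e$, $e\gg0$.

If $s=(s_1,\ldots,s_{r-1})$ is basic, then $N/(s)$ is torsion-free, and the map $x\mapsto s_1\wedge\cdots\wedge s_{r-1}\wedge x$ identifies it with a twist of an ideal $I_s$ contained in no prime of height $1$. If some $s_i$ lies in $\mm N$, then $(s)$ is not a direct summand, so $I_s$ is proper. This proves existence, and every Bourbaki ideal has the form $I_s$.

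Given two basic sequences, choose general $t_1,\ldots,t_{r-1}\in N_e\subseteq\mm N$ and substitute them, one at a time, in both. We are reduced to comparing proper ideals $I_s$ and $I_{s'}$, where $s$ and $s'$ differ only in the last entry. Put $f=s_1\wedge\cdots\wedge s_{r-1}\wedge s'_{r-1}\in I_s\cap I_{s'}$. Up to twists,
\[I_s/(f)\cong N/(s,s')\cong I_{s'}/(f).\]
If $f=0$ the two ideals are isomorphic, hence equal, as they have grade $2$. Otherwise choose a form $u\in\mm I_s$ regular modulo $f$, and let $u'\in\mm I_{s'}$ correspond to it. Then $u'$ is regular modulo $f$ too, and $I_s/(f,u)\cong I_{s'}/(f,u')$ up to a twist. So $(f,u):I_s=(f,u'):I_{s'}$ is linked to both ideals.
\end{proof}

Suppose now that $\dim T=d+2$, and let $\beta(N)$ be the $\sim$-class of the Bourbaki ideals of $N$. If $F\subset N$ is free and $N/F$ is admissible of rank at least $2$, then $\beta(N)=\beta(N/F)$, because a Bourbaki ideal of $N/F$ is one of $N$.

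For a $T$-module $M\in\cM$, the kernel $N$ of a surjection onto $M$ from a free $T$-module of rank at least $2$ is admissible. We put $\beta_T(M)=\beta(N)$, which is well defined by Schanuel's lemma. It does not change if $M$ is twisted, and $\beta_T(T/I)$ is the class of $I$. If $I$ is a Bourbaki ideal of $N$, then up to twists
\begin{equation}\label{Jbourbaki}
J_{T/I}\cong(\tau_{\geq2}\RHom_T(N,T))[1]\cong J_M.
\end{equation}
The first isomorphism holds for any admissible $N$.

Call an exact sequence $0\to P\to M\to M'\to0$ of modules in $\cM$ \emph{strict} if $\omega_M\to\omega_P$ is onto. This is automatic when $M'$ is Cohen-Macaulay.

\begin{lemma}\label{key}
If $0\to C(a)\to M\to M'\to0$ is a strict sequence of $T$-modules with $C\in\cG$, then $\beta_T(M)=\beta_T(M')$.
\end{lemma}
\begin{proof}
We may assume $a=0$, and we omit the remaining twists. Write $C=T/\cc$. The horseshoe lemma gives an exact sequence of syzygy modules $0\to\cc\to N\to N'\to0$, with $N'$ of rank at least $2$. By strictness, $\Ext^1_T(N,T)=\omega_M$ surjects onto the cyclic module $\Ext^1_T(\cc,T)=\omega_C$. Let $0\to T\to\tilde N\to N\to0$ be an extension whose class maps to a generator, and let $E\subset\tilde N$ be the preimage of $\cc$. Then $E$ is admissible of rank $2$, $\Ext^1_T(E,T)=0$, and $\tilde N/E=N'$.

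Choose a Bourbaki ideal $I'=N'/F$ of $N'$, lift $F$ to $\tilde N$, and put $P=\tilde N/F$. We get an exact sequence
\[0\to E\to P\to I'\to0.\]
So $P$ is admissible of rank $3$, and $\beta(P)=\beta(\tilde N)=\beta_T(M)$. Take general $t_1,t_2\in P_e$ with $e\gg0$. Then $I=P/(t_1,t_2)$ is a Bourbaki ideal of $P$, and the images $f_1,f_2$ of $t_1,t_2$ form a regular sequence in $\mm I'$. If $\cc'$ is the image of $E$ in $I$, then
\begin{equation}\label{common}
I/\cc'\cong P/(E,t_1,t_2)\cong I'/(f_1,f_2)\neq0.
\end{equation}
In particular $\cc'$ has height $2$. The kernel of $E\to\cc'$ is the module of relations between $f_1$ and $f_2$, so there is an exact sequence $0\to T\to E\to\cc'\to0$. Thus $\cc'$ is a Bourbaki ideal of $E$, and it is unmixed. Since $\Ext^1_T(E,T)=0$, the module $\Ext^1_T(\cc',T)$ is cyclic, so $T/\cc'$ is quasi-Gorenstein. As $\cc$ is also a Bourbaki ideal of $E$, \eqref{Jbourbaki} gives $J_{T/\cc'}\cong J_C$, whence $T/\cc'\in\cG$. Finally $\cc':I=(f_1,f_2):I'$ by \eqref{common}, and so $I\sim I'$.
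\end{proof}

\begin{definition}
Let $\cL$ be the set of isomorphism classes in $\cM$, modulo the equivalence relation generated by identifying $M$ with $M'$ for every strict sequence $0\to C(a)\to M\to M'\to0$ with $C\in\cG$. Direct sum makes $\cL$ a commutative monoid. The class of $M$ is denoted by $[M]$.
\end{definition}

\begin{proposition}\label{transfer}
If $\aa,\aa'$ are unmixed of height $g$ and $[A]=[A'(a)]$ for some $a$, then $\aa\sim\aa'$.
\end{proposition}
\begin{proof}
The equality involves finitely many modules. By Remark \ref{standard}(i), they are all modules over one normal complete intersection $T$ of dimension $d+2$. Now apply Lemma \ref{key}.
\end{proof}

\section{From complexes to modules}\label{s:complexes}

In this section we show that $[M]$ depends only on $J_M$. Let $\mathrm G_e$ be the Grothendieck group of the modules of dimension at most $e$, let $Z_e$ be the free abelian group on the homogeneous primes $\pp$ with $\dim R/\pp=e$, and let $\cyc\colon\mathrm G_e\to Z_e$ send $N$ to $\sum\ell(N_\pp)\,\pp$. The first part of the next proof is a graded form of an argument of \cite{CF}.

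\begin{lemma}\label{cycles}
The group $\mathrm G_e$ is generated by twists of $e$-dimensional complete intersections. The kernel of $\cyc$ is generated by differences $N-N(a)$.
\end{lemma}
\begin{proof}
We first prove, by induction on $n$, that every homogeneous prime $\pp$ of height $h$ is an integer combination of cycles of complete intersections. Write $R=R'[x_n]$ and $\qq=\pp\cap R'$. If $\pp=\qq R$, the inductive hypothesis applies. Otherwise $\qq$ has height $h-1$, and $\qq=\sum m_i\cyc(R'/\cc_i)$ for some complete intersections $R'/\cc_i$. Choose a form $f\in\pp$ generating the image of $\pp$ in $\kappa(\qq)[x_n]$. If the $\cc_i$ have minimal primes $\qq_j\neq\qq$, replace $f$ by a form $af+b$, where $a\in\bigcap\qq_j\setminus\qq$ and $b\in\qq\setminus\bigcup\qq_j$. Then $f$ is regular modulo every $\cc_iR$, and the associativity formula gives
\[\sum m_i\cyc(R/(\cc_i,f))=\cyc(R/(\qq,f)).\]
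On the right $\pp$ has coefficient $1$. Any other prime appearing there has height $h$ and contracts to a prime strictly containing $\qq$, so it is extended from $R'$. Such primes have already been treated.

The lemma is clear for $e=0$. If $\dim R/\pp=e>0$, a linear form outside $\pp$ shows that all twists of $R/\pp$ agree modulo the image of $\mathrm G_{e-1}$. Hence this image is the kernel of $\cyc$. By induction it is generated by classes $(Q/uQ)(a)=Q(a)-Q(a-\deg u)$, with $Q$ a complete intersection of dimension $e$. Together with the first paragraph, this proves both assertions.
\end{proof}

\begin{lemma}\label{CM}
If $0\to M'\to M\to P\to0$ is an exact sequence in $\cM$ and $P$ is Cohen-Macaulay, then $[M]=[M']$.
\end{lemma}
\begin{proof}
Call a module \emph{layered} if it has a finite filtration whose factors are twists of $d$-dimensional complete intersections. If $0\to L\to N\to N'\to0$ is strict and $L$ is layered, then $[N]=[N']$. Indeed, let $L_1$ be the first step of the filtration. Then $N/L_1\in\cM$, the sequences defined by $L_1\subseteq N$ and $L/L_1\subseteq N/L_1$ are both strict, and we use induction. In particular $[L]=0$.

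\emph{Step 1: every Cohen-Macaulay $P\in\cM$ is a direct summand of a layered module.} Let $f_1,\ldots,f_g$ be a regular sequence annihilating $P$, and put $Q_s=R/(f_1^s,\ldots,f_g^s)$. Tensoring a finite free resolution of $P$ with $Q_1$ gives a bounded complex $X$ of free $Q_1$-modules. In $D(R)$ it is isomorphic to the Koszul complex of the $f_i$ on $P$, whose differential is zero. So $P$ is a direct summand of $X$ in $D(R)$, and by Remark \ref{standard}(ii) also in $D(Q_s)$ for some $s$.

By Buchweitz's theorem \cite{Bu}, the quotient of $D(Q_s)$ by the perfect complexes is the stable category of maximal Cohen-Macaulay $Q_s$-modules. Since $R$ is free over $\Lambda=k[f_1,\ldots,f_g]$, the shift $Q_1[i]$ is represented there by $V_i\otimes_\Lambda R$, where $V_i$ is the $i$-th cosyzygy of $k$ over $\Lambda/(f_1^s,\ldots,f_g^s)$. This module is layered, since $V_i$ has finite length. An extension of two objects in the stable category is represented by an extension of any modules representing them. As $X$ is an iterated extension of objects $Q_1(a)[i]$, it is represented by a layered module $L$. Hence $P$ is a direct summand of the sum of $L$ and a free $Q_s$-module.

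\emph{Step 2: additivity.} Let $P$ be Cohen-Macaulay and choose $P'$ with $P\oplus P'$ layered, so that $[P]+[P']=0$. Given a strict sequence $0\to P\to N\to N'\to0$, add $P'$ to its first two terms. We get $[N]+[P']=[N']$, that is,
\[[N]=[P]+[N'].\]
For the sequence in the statement, choose a surjection $G\to M$ with $G$ free over a $d$-dimensional complete intersection. The kernel $K$ of $G\to P$ is Cohen-Macaulay, and $\omega_G\to\omega_K$ is onto. So the sequences
\[0\to K\to G\to P\to0,\qquad0\to K\to G\oplus M'\to M\to0\]
are strict. They give $[K]+[P]=0$ and $[M']=[K]+[M]$, so $[M]=[M']+[P]$.

\emph{Step 3: $[P]=0$.} By Step 2, $P\mapsto[P]$ is an additive function from the Cohen-Macaulay modules in $\cM$ to the group $\cL^\times$ of invertible elements of $\cL$. These modules are closed under extensions and kernels of surjections, and every module of dimension at most $d$ has a finite resolution by them. By Grothendieck's resolution theorem, the function extends to a homomorphism $\mathrm G_d\to\cL^\times$. This homomorphism is zero by Lemma \ref{cycles}.
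\end{proof}

The next construction is a hull of finite projective dimension in the sense of \cite{AB}. Its proof is valid for any $g\geq0$.

\begin{lemma}\label{lift}
Let $Q$ be a complete intersection of dimension $d$, and let $X\in D(Q)$ belong to $\cD_1$. There is a $Q$-module $M\in\cM$, of finite projective dimension over $Q$, with $J_M\cong X$ and the following property. For every $Q$-module $P\in\cM$ and every exact triangle $X'\to X\to J_P$ in $D(Q)$, there is an exact sequence
\[0\to P\to M\oplus G\to M'\to0\]
with $G$ free over $Q$, with $\omega_{M\oplus G}\to\omega_P$ onto, and with $J_{M'}\cong X'$.
\end{lemma}
\begin{proof}
On $D(Q)$ we have $\dagger=\RHom_Q(-,\omega_Q)$, and $\omega_Q$ is a twist of $Q$. Take a bounded above free resolution of $X$ over $Q$, and let $F$ be the subcomplex of its terms of degree $\geq0$. There is an exact triangle $H^0(F)\to F\to X$. The complex $M=F^\dagger$ is a finite complex of free $Q$-modules in degrees $\leq0$. By Lemma \ref{Ds}, the triangle $X^\dagger\to M\to H^0(F)^\dagger$ shows that it has no negative cohomology. So $M$ is a module of finite projective dimension with $M^\dagger=F$ and $J_M\cong X$. In particular $M\in\cM$.

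The composite $F\to X\to J_P$ lifts to $P^\dagger$, because there is no nonzero morphism $F\to\omega_P[1]$ in $D(Q)$. Adding to $F$ a free module $G^\dagger$ in degree $0$, we make the lift surjective on $H^0$. Its dual is a map $P\to M\oplus G$ such that $\omega_{M\oplus G}\to\omega_P$ is onto. This map is injective because the biduality map of $P$ is. If $M'$ is its cokernel, then $J_{M'}\cong X'$ by Remark \ref{standard}(iii).
\end{proof}

Note that in an exact triangle $X'\to X\to Y$ with $X\in\cD_1$ and $Y\in\cD_2$ we have $X'\in\cD_1$, since $Y[-1]\in\cD_1$.

\begin{proposition}\label{complexes}
For $X\in\cD_1$, the class $\cl X=[M]$, where $M\in\cM$ and $J_M\cong X$, is well defined and additive on direct sums. If $X'\to X\to J_C(a)$ is an exact triangle with $C\in\cG$, then $\cl{X'}=\cl X$.
\end{proposition}
\begin{proof}
By Remark \ref{standard}(ii), any finitely many of the objects and morphisms involved are defined over one $Q$. So $M$ exists by Lemma \ref{lift}. Given $P_1,P_2\in\cM$ with isomorphisms $X\cong J_{P_i}$, the same lemma yields sequences $0\to P_i\to M\oplus G_i\to M_i'\to0$ with $J_{M'_i}=0$. The $M_i'$ are then Cohen-Macaulay modules in $\cM$, so $[P_1]=[M]=[P_2]$ by Lemma \ref{CM}. For the last assertion take $P=C(-a)$ in Lemma \ref{lift}. Since $X'\in\cD_1$ we have $M'\in\cM$, and the sequence is strict.
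\end{proof}

We already obtain a converse of Theorem \ref{main} for a single link.

\begin{corollary}\label{realization}
Let $X'\to X\to J_{C_0}$ be an exact triangle, with $X\in\cD_1$ and $C_0$ quasi-Gorenstein of dimension $d$. There are ideals $\aa,\bb$, linked via a quasi-Gorenstein ideal $\cc$, such that $J_A^\dagger$, $J_B$, $J_C$ are twists of $X'$, $X$, $J_{C_0}$. In particular, every complex in $\cD_1$ is a twist of $J_B$ for some unmixed ideal $\bb$.
\end{corollary}
\begin{proof}
Lemma \ref{lift} gives a strict sequence $0\to C_0\to M\to M'\to0$ with $J_M\cong X$ and $J_{M'}\cong X'$. In the proof of Lemma \ref{key} for this sequence, take $\bb=I$, $\cc=\cc'$ and $\aa=\cc':I$. Then use \eqref{Jbourbaki}, together with Theorem \ref{main} for the link between $\aa$ and $I'$.
\end{proof}

\section{Constructions of quasi-Gorenstein rings}\label{s:rings}

\begin{proposition}\label{hyperbolic}
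Let $Y\in\cD_2$. For every $b\gg0$ there is a $d$-dimensional quasi-Gorenstein quotient $C$ of $R$ such that $J_C$ is a twist of $Y\oplus Y^*(b)$.
\end{proposition}
\begin{proof}
By Remark \ref{standard} we may assume that $Y$ is a complex of $R/\dd$-modules, for a proper ideal $\dd$ of height at least $g+3$. As $g\geq3$, the ring $R/\dd$ is a quotient of a normal complete intersection $T$ of dimension $d+3$.

Apply Lemma \ref{lift} to $Y[-2]$, with $d+3$ in place of $d$, and add a free summand. We get a $T$-module $N$ of rank $r\geq2$ and finite projective dimension with
\[\tau_{\geq1}\RHom_T(N,\omega_T)\cong Y[-2].\]
It is reflexive by Lemma \ref{Ds}. Having finite projective dimension, it is admissible, and it is locally free outside $V(\dd)$. Let $I$ be the Bourbaki ideal defined by $r-1$ general elements of large degree. Outside $V(\dd)$, these elements span a space of dimension less than $r-2$ only in codimension at least $6$. So $I$ is generated by two elements at each of its minimal primes, and $S=T/I$ is an unmixed, generically Gorenstein ring of dimension $d+1$.

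We use $\omega$ and $J$ for $S$ and $\omega_S$ with $d+1$ in place of $d$, so the relevant duality is $(-)^\ddagger=(-)^\dagger[-1]$. By \eqref{Jbourbaki}, $J_S\cong Y(a)[-1]$ for some $a$. This complex satisfies the conditions defining $\cD_2$ in dimension $d+1$. Lemma \ref{Ds} gives $\omega_{\omega_S}\cong S$ and $J_{\omega_S}\cong Y^*(-a)$.

Since $S$ is generically Gorenstein, there is a homogeneous embedding $\iota$ of a twist of $\omega_S$ in $S$ which is bijective at the minimal primes. Multiplying $\iota$ by an $S$-regular form $h\in\dd$, we obtain for every $b\gg0$ an exact sequence
\[0\to\omega_S(-b)\xrightarrow{h\iota}S\to C\to0.\]
As $\omega_S$ satisfies $(S_2)$ and $S$ satisfies $(S_1)$, the ring $C$ is unmixed of dimension $d$. The dual triangle $S^\ddagger\to\omega_S^\ddagger(b)\to C^\dagger$ gives the exact sequence
\[S(b)\to\omega_C\to H^1(J_S)=0,\]
so $C$ is quasi-Gorenstein. By Remark \ref{standard}(iii) there is an exact triangle $J_S\to J_{\omega_S}(b)\to J_C$. Its first map factors through multiplication by $h$ on $J_S$, which is zero. Therefore $J_C\cong Y(a)\oplus Y^*(b-a)$, and $a$ does not depend on $b$.
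\end{proof}

The rings in the next lemma show that the assumptions on $m$ and on the characteristic in Proposition \ref{parity} are needed. The lowest dimensional ones appear in \cite{EPW}.

\begin{lemma}\label{odd}
In each of the following cases, $Y$ is a twist of $J_C$ for a $d$-dimensional quasi-Gorenstein quotient $C$ of $R$.
\begin{enumerate}
\item $\chr k=2$ and $Y=N[-1]$, with $N$ a complete intersection of dimension $d-3$.
\item $Y=k[-(d-1)/2]$, where either $d\equiv1\pmod4$, or $d$ is odd and $\chr k=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $C_0$ be the Stanley-Reisner ring of the $6$-vertex triangulation of the real projective plane, viewed as a quotient of $\Lambda=k[y_1,\ldots,y_{g+3}]$. By \cite[Theorem 4.4]{VY}, a normal pseudomanifold with nonzero top homology over $k$ has a quasi-Gorenstein Stanley-Reisner ring. With Hochster's formula, this shows that $\Ext^i_\Lambda(C_0,\Lambda)$ is $C_0$ for $i=g$, is $k$ for $i=g+1$, and vanishes otherwise, up to multigraded twists. If $N=R/(f_1,\ldots,f_{g+3})$, the map $\Lambda\to R$, $y_i\mapsto f_i$, is flat, and we take $C=C_0\otimes_\Lambda R$.

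(2) We may assume $g=3$. Let $V$ be a vector space of dimension $n=d+3=2m$. Either $m$ is even or $\chr k=2$, so the divided square is an $\mathrm{SL}(V)$-invariant hyperbolic quadratic form on $\bigwedge^mV$. The subspaces $v\wedge\bigwedge^{m-1}V$ are Lagrangian, and they are the fibres of a subbundle isomorphic to $\Omega^m(m)$ on $\PP^{n-1}$. Take a general Lagrangian subspace meeting these fibres in odd dimension, and let $Z$ be the locus where the intersection has dimension at least $3$. By \cite[Theorem 2.1]{EPW}, $Z$ is a Gorenstein scheme of codimension $3$, the sheaf $\omega_Z$ is a twist of $\cO_Z$, and there is an exact sequence
\[0\to\cO(-2a)\to\Omega^m(m-a)\to\cO(-a)^{\oplus t}\to\mathcal I_Z\to0\]
for some $a$ and $t$. Let $C$ be the homogeneous coordinate ring of $Z$. For $0<i<d$ we get, up to a twist, $H^i_\mm(C)\cong H^{i+1}_*(\Omega^m)$. This is $k$ for $i=m-1=(d+1)/2$ and zero otherwise; in particular $Z$ is not empty. Both $C$ and $\omega_C$ have depth at least $2$, so $\omega_C$ is a twist of $C$.
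\end{proof}

\section{Classification of liaison classes}\label{s:classification}

Put $\cE=\cD_2$ in the general case. In the restricted case, let $\cE$ consist of the complexes in $\cD_2$ with cohomology of finite length. For a module $N$ with $N[-1]\in\cE$, put $\epsilon(N)=\cl{N[-1]}$.

\begin{lemma}\label{additive}
Let $Y\in\cE$. Then $\cl Y$ is invertible, and $\cl{Y(1)}=\cl Y=-\cl{Y^*}$. For every exact triangle $X'\to X\to Y$ with $X\in\cD_1$ we have $\cl X=\cl{X'}+\cl Y$. In particular $\epsilon$ is additive on short exact sequences, and
\[\cl Y=\sum_i(-1)^{i-1}\epsilon(H^i(Y)).\]
\end{lemma}
\begin{proof}
The rings that Proposition \ref{hyperbolic} associates with $Y$ belong to $\cG$. So $\cl Y+\cl{Y^*(b)}=0$ for $b\gg0$. The same argument for $Y(1)$ shows that $\cl{Y(1)}$ is also inverse to $\cl{Y^*(b)}$ for $b\gg0$. Hence twisting does not change classes in $\cE$, and the first assertions follow.

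Proposition \ref{complexes}, applied to $X'\to X\oplus Y^*(b)\to Y\oplus Y^*(b)$, gives $\cl{X'}=\cl X-\cl Y$. Taking $X=0$ we get $\cl{Y[-1]}=-\cl Y$. The last formula follows from this and from the truncation triangles of $Y$.
\end{proof}

\begin{lemma}\label{surgery}
For every $X\in\cD_1$ there are a module $N$ and exact triangles
\[X\to X_1\to Y_1,\qquad N[-1]\to X_1\to Y_2\]
with $X_1\in\cD_1$ and $Y_1,Y_2\in\cD_2$. If $X$ has cohomology of finite length, all these complexes can be chosen with the same property.
\end{lemma}
\begin{proof}
Fix $i$ with $2\leq i\leq d-1$ and put $\dd=\ann H^i(X)$. We claim that the map
\[H^i_\dd(X)=\varinjlim\Ext^i_R(R/\dd^s,X)\to H^i(X)\]
is onto at every prime $\pp\supseteq\dd$ with $\dim R/\pp=d-i-1$. Such a prime is minimal over $\dd$. In the spectral sequence $H^p_\pp(H^q(X)_\pp)\Rightarrow H^{p+q}_\pp(X_\pp)$, the differentials leaving $H^0_\pp(H^i(X)_\pp)=H^i(X)_\pp$ land in subquotients of $H^p_\pp(H^{i+1-p}(X)_\pp)$, $p\geq2$. These vanish, since $\dim H^{i+1-p}(X)_\pp\leq p-1$. The claim follows.

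So there are a finite sum $N_i$ of twists of $R/\dd^s$ and a morphism $N_i[-i]\to X$ such that $\coker(N_i\to H^i(X))$ has dimension at most $d-i-2$. As $\dim N_i\leq d-i-1$, the complex $Y_1=\bigoplus_iN_i[1-i]$ lies in $\cD_2$. The cone $X_1$ of $Y_1[-1]\to X$ lies in $\cD_1$, and $\dim H^i(X_1)\leq d-i-2$ for $i\geq2$. Take $N=H^1(X_1)$ and $Y_2=\tau_{\geq2}X_1$.
\end{proof}

We begin with the restricted case. By Theorem \ref{main}, if two of the rings $A,B,C$ in a link are generalized Cohen-Macaulay, so is the third. Put
\[W_d=\begin{cases}\Z&\text{if $d$ is even},\\ \Z/2\Z&\text{if $d\equiv3\pmod4$ and $\chr k\neq2$},\\0&\text{otherwise},\end{cases}\]
and, for $A$ generalized Cohen-Macaulay, let $\sigma(A)$ be the image in $W_d$ of $\sum_{i<d}(-1)^i\ell(H^i_\mm(A))$.

\begin{theorem}\label{gCM}
Let $\aa,\aa'$ be unmixed ideals of height $g$ such that $A$ and $A'$ are generalized Cohen-Macaulay. The following are equivalent:
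\begin{enumerate}
\item $\aa$ and $\aa'$ are joined by a chain of links via generalized Cohen-Macaulay quasi-Gorenstein rings.
\item They are joined by such a chain of even length.
\item $\sigma(A)=\sigma(A')$.
\end{enumerate}
Moreover, $\sigma$ takes every value in $W_d$.
\end{theorem}
\begin{proof}
For a complex with cohomology of finite length put $\chi(X)=\sum(-1)^i\ell(H^i(X))$. Then $\chi(X^\dagger)=(-1)^d\chi(X)$. Since $(-1)^d$ acts trivially on $W_d$, the element $\sigma(A)$ is the image of both $\chi(J_A)$ and $\chi(J_A^\dagger)$.

(1) $\Rightarrow$ (3). By Theorem \ref{main}, it is enough to show that $\chi(J_C)$ vanishes in $W_d$ for $C\in\cG$. By \eqref{poincare}, $H^i(J_C)$ and $H^{d-1-i}(J_C)$ have the same length. So $\chi(J_C)=0$ if $d$ is even. If $d=2m+1$, then $\chi(J_C)$ has the parity of $\ell(H^{m+1}_\mm(C))$, and Proposition \ref{parity} applies whenever $W_d\neq0$.

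(3) $\Rightarrow$ (2). Put $\gamma=\epsilon(k)$. By Lemma \ref{additive},
\[\cl X=-\chi(X)\gamma\]
for all $X\in\cE$. By Lemma \ref{surgery}, this extends to all $X\in\cD_1$ with cohomology of finite length; here $N[-1]\in\cE$ because $d\geq3$. If $d$ is odd, then $(k[-1])^*\cong k[2-d]$ gives $-\gamma=\gamma$. If $W_d=0$, Lemma \ref{odd}(2) gives $\gamma=0$. In every case $[A]=\cl{J_A}$ depends only on $\sigma(A)$, and we conclude by Proposition \ref{transfer}.

The implication (2) $\Rightarrow$ (1) is trivial. For the last assertion, apply Corollary \ref{realization} to sums of copies of $k[-1]$ and $k[-2]$.
\end{proof}

We turn to the general case. Put $\overline Z=Z_{d-3}/2Z_{d-3}$ if $\chr k\neq2$, and $\overline Z=0$ if $\chr k=2$. If $\dim N\leq d-3$, let $z(N)$ be the image of $\cyc(N)$ in $\overline Z$. A homogeneous map $\theta$ of any degree, between modules of dimension at most $d-2$, is a \emph{near-isomorphism} if its kernel and cokernel have dimension at most $d-3$. In this case we put
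\[z(\theta)=z(\ker\theta)+z(\coker\theta).\]
By the kernel-cokernel sequence, $z(\theta'\theta)=z(\theta')+z(\theta)$.

\begin{theorem}\label{classification}
Let $\aa,\aa'$ be any unmixed ideals of height $g$. The following are equivalent:
\begin{enumerate}
\item $\aa$ and $\aa'$ are joined by an even number of links via quasi-Gorenstein ideals.
\item There is a near-isomorphism $\theta\colon K^{d-1}(A)\to K^{d-1}(A')$ such that
\[z(\theta)=z(K^{d-2}(A))+z(K^{d-2}(A'))\quad\text{in }\overline Z.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X'\to X\to Y$ be an exact triangle with $X\in\cD_1$ and $Y\in\cD_2$. In the exact sequence
\[0\to H^1(X')\xrightarrow{\theta}H^1(X)\to H^1(Y)\to H^2(X')\to H^2(X)\to H^2(Y)\]
we have $\dim H^1(Y)\leq d-3$ and $\dim H^2(Y)\leq d-4$. So $\theta$ is a near-isomorphism, and
\begin{equation}\label{index}
z(\theta)+z(H^2(X'))+z(H^2(X))=z(H^1(Y)).
\end{equation}

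(1) $\Rightarrow$ (2). For $X,X'\in\cD_1$, write $X\equiv X'$ if there is a near-isomorphism $\theta\colon H^1(X)\to H^1(X')$ with $z(\theta)=z(H^2(X))+z(H^2(X'))$. This relation is transitive, and $X\equiv X(a)$ for all $a$. It is also symmetric. To see this, choose a form $h$ that annihilates $\ker\theta$ and $\coker\theta$ and avoids the $(d-2)$-dimensional primes in the support of $H^1(X)$. Put $\theta'(y)=hx$, where $\theta(x)=hy$. Then $\theta'$ is a near-isomorphism with $\theta'\theta=h^2$, so $z(\theta')+z(\theta)=2z(h)=0$.

If $C$ is quasi-Gorenstein, then $z(H^1(J_C))=0$. Indeed, let $\pp\supseteq\cc$ with $\dim R/\pp=d-3$. The ring $C_\pp$ is three-dimensional and satisfies $(S_2)$, and $H^1(J_C)_\pp$ is Matlis dual to $H^2_\pp(C_\pp)$. So Proposition \ref{parity} applies with $m=1$ when $\chr k\neq2$. Now, if $\aa$ and $\aa'$ are both directly linked to $\bb$, then Theorem \ref{main} and \eqref{index} give $J_A\equiv J_B^\dagger\equiv J_{A'}$.

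(2) $\Rightarrow$ (1). The homomorphism $\epsilon\colon\mathrm G_{d-3}\to\cL^\times$ is invariant under twists, so it factors through $Z_{d-3}$ by Lemma \ref{cycles}. If $N$ is a complete intersection of dimension $d-3$, then $(N[-1])^*$ is a twist of $N[-1]$, so $2\epsilon(N)=0$. If $\chr k=2$, then $\epsilon(N)=0$ by Lemma \ref{odd}(1). By Lemma \ref{cycles} again, $\epsilon=\bar\epsilon\circ z$ for a homomorphism $\bar\epsilon\colon\overline Z\to\cL^\times$. Lemma \ref{additive} now gives
\begin{equation}\label{classY}
\cl Y=\bar\epsilon\, z(H^1(Y))\qquad\text{for all }Y\in\cD_2.
\end{equation}

Next, a near-isomorphism $\theta\colon N\to N'$ of degree zero satisfies
\begin{equation}\label{near}
\cl{N'[-1]}=\cl{N[-1]}+\bar\epsilon\, z(\theta).
\end{equation}
For injective $\theta$ this follows from Lemma \ref{additive}. In general put $N_0=(\ann\ker\theta)^sN$ with $s\gg0$. By the Artin-Rees lemma, the maps $N_0\to N$ and $N_0\to N'$ are injective near-isomorphisms, and we compare the formulas for these two maps.

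For $X\in\cD_1$ put
\[\mu(X)=\cl{H^1(X)[-1]}+\bar\epsilon\, z(H^2(X)).\]
For a triangle as at the start of the proof, \eqref{index}, \eqref{classY} and \eqref{near} give $\mu(X)=\mu(X')+\cl Y$. Also $\cl X=\cl{X'}+\cl Y$, and $\cl Y$ is invertible. Hence $\mu(X)=\cl X$ if and only if $\mu(X')=\cl{X'}$. This equality is trivial for complexes of the form $N[-1]$, so by Lemma \ref{surgery} it holds on all of $\cD_1$.

Finally, choose $a$ so that the map in (2) has degree zero as a map $H^1(J_A)\to H^1(J_{A'(a)})$. Then (2) and \eqref{near} give $\mu(J_A)=\mu(J_{A'(a)})$, that is, $[A]=[A'(a)]$. Proposition \ref{transfer} concludes the proof.
\end{proof}

The ring $A$ is Cohen-Macaulay in codimension $2$ exactly when $\dim K^{d-1}(A)\leq d-3$. In this case put
\[w(A)=z(K^{d-1}(A))+z(K^{d-2}(A))\in\overline Z.\]

\begin{corollary}\label{licci}
Being Cohen-Macaulay in codimension $2$ is preserved by quasi-Gorenstein links, and $w$ is a bijection from the quasi-Gorenstein liaison classes with this property onto $\overline Z$. In particular, an unmixed ideal $\aa$ is in the class of a complete intersection if and only if $A$ is Cohen-Macaulay in codimension $2$ and $w(A)=0$. This holds whenever $A$ is Cohen-Macaulay in codimension $3$.
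\end{corollary}
\begin{proof}
The property means that the cohomology of $J_A$ has dimension at most $d-3$. This always holds for $J_C$, so it is preserved by links by Theorem \ref{main}. The class $w(A)=\sum_iz(H^i(J_A))$ is preserved too, because $\dagger$ preserves the total length of the cohomology at each prime of dimension $d-3$, and $w(C)=0$. Conversely, if $w(A)=w(A')$, then $\theta=0$ satisfies condition (2) of Theorem \ref{classification}. Surjectivity follows from Corollary \ref{realization}.
\end{proof}

\begin{remark}\label{examples}
Let $\aa$ define two disjoint linear spaces of dimension $d-1$ in $\PP^{2d-1}$. The only nonzero deficiency module of $A$ is $K^1(A)=k$.
\begin{itemize}
\item[(i)] If $d=3$, then $\aa$ is in the quasi-Gorenstein liaison class of a complete intersection if and only if $\chr k=2$.
\item[(ii)] If $d=4$, it is in that class in every characteristic, but every chain of links reaching a complete intersection passes through a ring that is not generalized Cohen-Macaulay.
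\item[(iii)] If $d=5$, there is such a chain in which all rings are generalized Cohen-Macaulay.
\end{itemize}
\end{remark}

\begin{remark}
Outside the range $g,d\geq3$, quasi-Gorenstein liaison in $R$ is just Gorenstein liaison. This is clear if $g\leq1$ or $d\leq2$. If $g=2$, a generator of $\Ext^1_R(\cc,R)$ defines, up to twists, an extension $0\to R\to E\to\cc\to0$. The module $E$ is reflexive of rank $2$, hence self-dual, and $\Ext^1_R(E,R)=0$. So it is a third syzygy, and it is free by the syzygy theorem \cite{EG}. Thus $C$ is a complete intersection.
\end{remark}

\end{document}
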